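\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\hg}{\mathfrak{h}}
\nc{\pg}{\mathfrak{p}} \nc{\qg}{\mathfrak{q}} \nc{\fg}{\mathfrak{f}}
\nc{\lgo}{\mathfrak{l}} \nc{\mg}{\mathfrak{m}} \nc{\ngo}{\mathfrak{n}}
\nc{\zg}{\mathfrak{z}} \nc{\sg}{\mathfrak{s}} \nc{\ag}{\mathfrak{a}}
\nc{\eg}{\mathfrak{e}}
\nc{\sog}{\mathfrak{so}} \nc{\sug}{\mathfrak{su}} \nc{\spg}{\mathfrak{sp}}
\nc{\mca}{\mathcal{M}} \nc{\hca}{\mathcal{H}} \nc{\qca}{\mathcal{Q}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\HH}{\mathbb{H}}
\nc{\Spe}{\mathrm{Sp}}
\nc{\unm}{\tfrac{1}{2}} \nc{\unc}{\tfrac{1}{4}}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}}
\nc{\tr}{\operatorname{tr}} \nc{\Ker}{\operatorname{Ker}}
\nc{\scalar}{\operatorname{Sc}} \nc{\ricci}{\operatorname{Rc}}
\nc{\kil}{\operatorname{B}} \nc{\cas}{\operatorname{C}}
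\nc{\sym}{\operatorname{sym}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Instability of Einstein metrics for non-simple groups]{Instability of Einstein metrics on homogeneous spaces of non-simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=G_1\times G_2/K$ be a compact simply connected homogeneous space on which neither factor is transitive. We prove that every invariant Einstein metric for which the orbits of $G_1$ and $G_2$ meet orthogonally is unstable under the Ricci flow. There is no further restriction on the groups or on the number of isotropy summands. It follows that a dynamically stable Einstein manifold $G/K$ with pairwise inequivalent isotropy summands is homogeneous under a simple factor of $G$. Outside one family of symplectic embeddings the instability is already visible among invariant metrics, and we bound the coindex from below by the number of factors. The exception does occur: infinitely many spaces $\Spe(m)\times\Spe(m)/K$ with no transitive factor carry a $G$-stable Einstein metric.
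\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A Riemannian product of positive Einstein manifolds is unstable, since one can shrink one factor and expand the other. A homogeneous space $M=G/K$ of a non-simple compact Lie group is in general far from a product, as the isotropy subgroup ties the factors of $G$ together. It is natural to ask whether the instability survives. If it does, then stable homogeneous Einstein metrics have to be sought among the quotients of simple groups, where the non-symmetric examples of \cite{SSW,Sch} were found (see the survey \cite{SS}).

The evidence so far comes from particular families. C.~Wang and M.~Wang \cite{WW} gave instability criteria for submersions with totally geodesic fibers, and applied them to certain bundles over products of K\"ahler or quaternionic K\"ahler manifolds. Guti\'errez and Lauret \cite{GL} showed that most of the known standard Einstein metrics with $G$ non-simple are unstable. Lauret and Will began a systematic study of the non-simple case with the spaces $H\times H/\Delta K$ in \cite{LW1}, and continued it with aligned spaces in \cite{LW2,LW3}. The diagonal Einstein metrics of \cite{LW1} are found there explicitly, inside a three-parameter family, and they all turn out to be unstable. The non-diagonal ones were treated by Guti\'errez \cite{Gu}.

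We answer the question for diagonal metrics on arbitrary spaces, without solving the Einstein equations. Throughout, $M=G/K$ is almost-effective, $G$ is compact, connected and simply connected, and $K$ is connected. Every compact simply connected homogeneous Riemannian manifold has such a presentation. Consider a decomposition
\begin{equation}\label{dec}
G=G_1\times\dots\times G_r, \qquad \widehat{G}_i:=\prod_{j\ne i}G_j,
\end{equation}
where the $G_i$ need not be simple. We call it {\it essential} if no $\widehat{G}_i$ is transitive on $M$. A $G$-invariant metric is {\it diagonal} with respect to \eqref{dec} if, for each $i$, the normal spaces of the $\widehat{G}_i$-orbits are tangent to the $G_i$-orbits. For $r=2$, this says that the normal spaces of the two families of orbits are orthogonal.

Normal metrics are diagonal, and so are the diagonal metrics of \cite{LW1}. Often the condition is automatic. Let $\kg_i$ be the projection of the Lie algebra $\kg$ of $K$ on the Lie algebra $\ggo_i$ of $G_i$. If $r=2$ and the $K$-modules $\ggo_1/\kg_1$ and $\ggo_2/\kg_2$ have no irreducible component in common, then every invariant metric is diagonal by Schur's lemma.

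One kind of embedding plays a special role. A simple ideal of $\kg$ is called {\it exceptional} if it is a copy of $\spg(n)$ embedded diagonally, by the standard inclusions, in the sum of two simple factors of $\ggo$ as
\begin{equation}\label{exc}
\Delta\spg(n)\subset\spg(n+p)\oplus\spg(n+p), \qquad p\geq 1, \quad n\geq 2p^2.
\end{equation}
The notions of stability used below are recalled in \S\ref{stab-pre}. The coindex is always computed among $G$-invariant metrics.

\begin{theorem}\label{thm1}
Let $g$ be a $G$-invariant Einstein metric on $M=G/K$ which is diagonal with respect to an essential decomposition with $r\geq 2$ factors.
\begin{enumerate}[{\rm (i)}]
\item The metric $g$ is linearly unstable for Perelman's $\nu$-entropy, and hence dynamically unstable under the Ricci flow.
\item If $\kg$ has no exceptional ideal, then $g$ is $G$-unstable. In particular, it is an unstable critical point of the Hilbert action.
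\item If each simple ideal of $\kg$ projects non-trivially on at most two of the $\ggo_i$, then the coindex of $g$ is at least $r-1-e$, where $e$ is the number of exceptional ideals of $\kg$.
\end{enumerate}
\end{theorem}

For multiplicity-free isotropy, the usual setting for explicit work on homogeneous Einstein metrics, no hypothesis on the metric remains.

\begin{theorem}\label{thm2}
Assume that the irreducible isotropy summands of $M=G/K$ are pairwise inequivalent, and let $r$ be the least number of simple factors of a transitive connected normal subgroup of $G$. Let $g$ be any $G$-invariant Einstein metric on $M$.
\begin{enumerate}[{\rm (i)}]
\item Either a simple factor of $G$ is transitive on $M$, or $g$ is dynamically unstable.
\item The coindex of $g$ is at least $r-1$ if $\kg$ has no exceptional ideal, and at least $\lceil r/2\rceil-1$ in general. Both bounds are attained for every $r$.
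\end{enumerate}
\end{theorem}

Exceptional ideals really do produce $G$-stable metrics, and the quadratic growth of $n$ in \eqref{exc} is the correct one.

\begin{theorem}\label{thm3}
If $p\geq 1$ and $n\geq 9p^2$, then
$$
M=\Spe(n+p)\times\Spe(n+p)\,/\,\Spe(p)\times\Delta\Spe(n)\times\Spe(p)
$$
admits a $G$-stable Einstein metric, although no proper connected normal subgroup of $G$ is transitive on $M$.
\end{theorem}

The first of these spaces has dimension $243$. They should be compared with the $G$-stable metrics on spaces $H\times K/\Delta K$ in \cite[Section 5]{GL}, where the factor $H$ is already transitive.

Two questions are left open. We do not know whether Theorem \ref{thm1}, (i) holds for all non-diagonal metrics. Nor do we decide whether the metrics of Theorem \ref{thm3} are stable for the Hilbert action under non-invariant variations; the instability we find for them is conformal.

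As in \cite{WW} and \cite[Section 6]{LW1}, we vary the metric by rescaling the factors of the base of a Riemannian submersion. The new point is that the resulting Hessian splits into one binary form for each simple ideal of $\kg$ shared by two factors, plus non-negative terms, and that the sign of each form is governed by a universal lower bound for the curvature of the fiber.

The necessary background is collected in \S\ref{preli}. The Hessian is computed in \S\ref{diag-sec} and the curvature bound is proved in \S\ref{gap-sec}. They are combined in \S\ref{stab-sec}, which contains the proofs of Theorems \ref{thm1} and \ref{thm2}. The examples are given in \S\ref{ex-sec}.

\section{Preliminaries}\label{preli}

\subsection{Stability of homogeneous Einstein metrics}\label{stab-pre}
Given a reductive decomposition $\ggo=\kg\oplus\pg$, we view the manifold $\mca^G$ of invariant metrics as the set of $\Ad(K)$-invariant inner products on $\pg$. If $\{X_k\}$ is a $g$-orthonormal basis of $\pg$ and $\kil_\ggo$ is the Killing form, then by \cite[7.38]{Bss},
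\begin{equation}\label{Rc}
\ricci(g)(X,X)=-\unm\kil_\ggo(X,X)-\unm\sum_{k,l}g([X,X_k]_\pg,X_l)^2+\unc\sum_{k,l}g([X_k,X_l]_\pg,X)^2.
\end{equation}
An invariant Einstein metric on $M$ has positive Einstein constant, and we always normalize it by
$$
\ricci(g)=g.
$$

Such a metric is a critical point of the scalar curvature $\scalar$ on the invariant metrics of the same volume. Its {\it coindex} is the largest dimension of a subspace on which the Hessian $\scalar''_g$ is positive definite. The tangent space is the sum of the trivial variations, which lie in the kernel of $\scalar''_g$, and of the invariant traceless divergence-free tensors, or TT-tensors (see \cite[\S3.4]{L}). The metric is {\it $G$-stable} if $\scalar''_g$ is negative definite on the latter, and {\it $G$-unstable} if its coindex is positive. In the second case the Lichnerowicz Laplacian $\Delta_L$ has an eigenvalue less than $2$ on TT-tensors.

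Let $\sym(\pg)^K$ be the space of $g$-symmetric $\Ad(K)$-equivariant operators on $\pg$. To avoid the volume constraint we set
\begin{equation}\label{Phi}
\Phi(h):=\scalar\big(g(e^h\cdot,\cdot)\big)+\tr h, \qquad
\qca(h):=\tfrac{d^2}{dt^2}\Big|_{0}\Phi(th), \qquad h\in\sym(\pg)^K.
\end{equation}
Then $\ricci(g)=g$ if and only if $0$ is a critical point of $\Phi$, and in that case
\begin{equation}\label{split}
\qca(cI+h_0)=c^2\dim M+\scalar''_g(h_0,h_0), \qquad c\in\RR,\quad \tr h_0=0.
\end{equation}
So if $\qca$ is positive definite on a subspace of dimension $k$, the coindex is at least $k-1$.

A metric is {\it dynamically unstable} if there is a non-trivial ancient solution of the normalized Ricci flow converging to it, modulo diffeomorphisms, as $t\to-\infty$. We write $\lambda_1$ for the first positive eigenvalue of the Laplacian on functions.

\begin{theorem}\label{nu}\cite{CHI,CH,Kr}
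Let $(M,g)$ be a compact Riemannian manifold with $\ricci(g)=g$ which is not a round sphere. If $\Delta_L$ has an eigenvalue less than $2$ on TT-tensors, or if $\lambda_1<2$, then $g$ is linearly unstable for the $\nu$-entropy, that is, the second variation of $\nu$ is positive in some direction. Moreover, $g$ is then dynamically unstable.
\end{theorem}

\subsection{Casimir operators}\label{cas-sec}
Let $\ag$ be a subalgebra of a compact semisimple Lie algebra $\hg$ and let $Q:=-\kil_\hg$. We set $\cas_\ag:=-\sum(\ad Z_\mu)^2:\hg\to\hg$, where $\{Z_\mu\}$ is a $Q$-orthonormal basis of $\ag$. For $X$ in the $Q$-orthogonal complement $\ag^\perp$, the skew-symmetric map $\ad X$ sends $\ag$ into $\ag^\perp$. Hence $Q(X,X)=\|\ad X\|^2\geq 2Q(\cas_\ag X,X)$, which gives the well-known bound
\begin{equation}\label{half}
0\leq\cas_\ag\leq\unm I \qquad\mbox{on}\quad\ag^\perp.
\end{equation}
The operator $\cas_\ag$ is the sum of the non-negative operators $\cas_\lgo$, where $\lgo$ runs over the center and the simple ideals of $\ag$. If $\kil_\lgo=a\kil_\hg|_\lgo$ (so $a=0$ for the center), then
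\begin{equation}\label{trC}
\cas_\lgo|_\lgo=aI, \qquad \tr\cas_\lgo|_{\ag^\perp}=(1-a)\dim\lgo.
\end{equation}

Now let $\lgo$ be simple, and denote dual Coxeter numbers by $h^\vee$. By \cite{Dy},
\begin{equation}\label{dyn}
a=\frac{h^\vee(\lgo)}{N}, \qquad N=\sum_{\sg}\iota_\sg\, h^\vee(\sg),
\end{equation}
where $\sg$ runs over the simple factors of $\hg$ on which $\lgo$ projects non-trivially, and the Dynkin index $\iota_\sg$ of the projection is a positive integer. Each term of the sum is at least $h^\vee(\lgo)$, since $a\leq 1$ for every embedding.

On an irreducible $\lgo$-submodule of $\hg$ one has $\cas_\lgo=a\gamma I$, where $\gamma$ is the Casimir constant of the module with respect to $-\kil_\lgo$. The least value of $\gamma$ on non-trivial modules is attained at a fundamental weight, and is as follows:
$$
\begin{array}{c|c|c|c|c|c|c|c|c}
\sug(n)&\spg(n)&\sog(7)&\sog(n),\ n\geq 8&\ggo_2&\fg_4&\eg_6&\eg_7&\eg_8\\ \hline
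\rule{0pt}{15pt}
\frac{n^2-1}{2n^2}&\frac{2n+1}{4(n+1)}&\frac{21}{40}&\frac{n-1}{2(n-2)}&\frac12&\frac23&\frac{13}{18}&\frac{19}{24}&1
\end{array}
$$
The only non-trivial irreducible modules with $\gamma<\unm$ are the standard ones of $\sug(n)$ and $\spg(n)$, $n\geq 2$, up to duality. For these,
\begin{equation}\label{small}
\sug(n):\ h^\vee=n,\ \ 1-2\gamma=\tfrac{1}{n^2}; \qquad\quad
\spg(n):\ h^\vee=n+1,\ \ 1-2\gamma=\tfrac{1}{2(n+1)}.
\end{equation}

\section{Diagonal metrics}\label{diag-sec}

We fix an essential decomposition \eqref{dec} and a diagonal metric $g$. Let $\pi_i:\ggo\to\ggo_i$ be the projection, $K_i$ the image of $K$ in $G_i$, and $\zg$ the center of $\kg$. We set
$$
b_i:=\dim G_i/K_i, \qquad t_i:=\dim\pi_i\zg.
$$
Since $G_i/K_i$ is the orbit space of $\widehat{G}_i$, we have $b_i>0$. Until the end of \S\ref{eig-sec} we assume the following condition, which is automatic if $r=2$:
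\begin{equation}\label{two}
\mbox{each simple ideal of $\kg$ projects non-trivially on at most two of the $\ggo_i$.}
\end{equation}
A simple ideal $\lgo$ with two non-trivial projections $\pi_i\lgo$, $\pi_j\lgo$ is called a {\it bridge} with {\it ends} $i,j$. We set $\fg_\lgo:=\{\pi_iZ-\pi_jZ:Z\in\lgo\}$, and we choose a complement $\fg_0$ of $\zg$ in $\pi_1\zg\oplus\dots\oplus\pi_r\zg$. Then
$$
\kg_1\oplus\dots\oplus\kg_r=\kg\oplus\fg, \qquad \fg:=\fg_0\oplus\bigoplus_{\lgo\ \mathrm{bridge}}\fg_\lgo.
$$

\begin{lemma}\label{red}
There are reductive decompositions $\ggo_i=\kg_i\oplus\qg_i$ such that the summands of the reductive complement
$$
\pg=\qg_1\oplus\dots\oplus\qg_r\oplus\fg_0\oplus\bigoplus_\lgo\fg_\lgo
$$
are pairwise $g$-orthogonal and $g|_{\qg_i}$ is $\Ad(K_i)$-invariant.
\end{lemma}

\begin{remark}
The subspace $\qg_i$ need not be orthogonal to $\kg_i$ for the Killing form, and nothing else is assumed about $g|_{\qg_i}$.
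\end{remark}

\begin{proof}
Let $\hca_i\subset\ggo/\kg$ be the normal space of the $\widehat{G}_i$-orbit through the origin. It lies in the image of $\ggo_i$ because $g$ is diagonal, so it lifts to an $\Ad(K)$-invariant subspace $\qg_i\subset\ggo_i$. The kernel of $\ggo/\kg\to\ggo_i/\kg_i$ is the tangent space $\hca_i^\perp$ of the orbit. Hence $\ggo_i=\kg_i\oplus\qg_i$, and $\qg_i$ is orthogonal to $\fg$ and to the other $\qg_j$. The group $K$ acts on $\qg_i$ through $K_i$. Finally, the summands of $\fg$ are orthogonal by Schur's lemma.
\end{proof}

Let $\{X^i_k\}$ be a $g$-orthonormal basis of $\qg_i$. To a bridge $\lgo$ with ends $i,j$ we attach the numbers $d:=\dim\lgo$ and $\sigma>0$, defined by
\begin{equation}\label{sigma}
|(\pi_iZ)_\pg|^2=|(\pi_jZ)_\pg|^2=-\tfrac{1}{4\sigma}\kil_\lgo(Z,Z), \qquad Z\in\lgo.
\end{equation}
To each of its ends we attach the numbers $a_i,\beta_i,\alpha_i$ given by
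\begin{equation}\label{alpha}
\kil_{\pi_i\lgo}=a_i\kil_{\ggo_i}|_{\pi_i\lgo}, \qquad \beta_i:=1-a_i, \qquad
\alpha_i:=\tfrac{1}{4d}\sum_{k,l}\big|[X^i_k,X^i_l]_{\fg_\lgo}\big|^2.
\end{equation}
All these numbers depend on $\lgo$, which we omit from the notation. We also define non-negative symmetric operators $A_i$ on $\fg_0$ by
$$
g(A_iZ,Z):=\unc\sum_{k,l}g([X^i_k,X^i_l]_\pg,Z)^2.
$$
The $\fg_0$-component of an element of $\ggo_i$ depends only on its component in $\pi_i\zg$, so $A_i$ has rank at most $t_i$. Let $S_i$ be the scalar curvature of $(G_i/K_i,g|_{\qg_i})$. We consider the variations
\begin{equation}\label{h}
h=\sum_iv_iI_{\qg_i}+\sum_\lgo u_\lgo I_{\fg_\lgo}+U, \qquad v_i,u_\lgo\in\RR,\quad U\in\sym(\fg_0).
\end{equation}

\begin{lemma}\label{hess}
The derivative of $\Phi$ at $0$ vanishes on all the variations \eqref{h} if and only if
\begin{equation}\label{ein}
\sum_iA_i=I, \qquad \sigma+\alpha_i+\alpha_j=1\ \mbox{ for each bridge}, \qquad
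S_i=b_i+2\tr A_i+2\sum_{\lgo\sim i}d\alpha_i,
\end{equation}
where $\lgo\sim i$ means that $i$ is an end of $\lgo$. In that case,
\begin{align}
\qca(h)=&\sum_ib_iv_i^2+\tr U^2-2\sum_i\tr A_i(U-v_iI)^2 \label{Q}\\
&+\sum_\lgo d\left(u_\lgo^2-2\alpha_i(u_\lgo-v_i)^2-2\alpha_j(u_\lgo-v_j)^2\right). \notag
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{red} and \cite[9.80]{Bss}, each metric $g(e^h\cdot,\cdot)$ makes
$$
K_1\times\dots\times K_r/K\longrightarrow M\longrightarrow G_1/K_1\times\dots\times G_r/K_r
$$
a Riemannian submersion with totally geodesic fibers over a Riemannian product. The fiber is locally the product of a flat torus and, for each bridge, of a simple Lie group with a bi-invariant metric. For $h=0$, this last metric has Einstein constant $\sigma$ by \eqref{sigma}. O'Neill's formula \cite[9.37]{Bss} therefore gives
\begin{align*}
\Phi(h)=&\sum_i\left(S_ie^{-v_i}+b_iv_i-\tr A_ie^{U-2v_iI}\right)+\tr U\\
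&+\sum_\lgo d\left(\sigma e^{-u_\lgo}-\alpha_ie^{u_\lgo-2v_i}-\alpha_je^{u_\lgo-2v_j}+u_\lgo\right).
\end{align*}
Differentiating once we get \eqref{ein}. Differentiating twice we get
\begin{align*}
\qca(h)=&\sum_i\left(S_iv_i^2-\tr A_i(U-2v_iI)^2\right)\\
&+\sum_\lgo d\left(\sigma u_\lgo^2-\alpha_i(u_\lgo-2v_i)^2-\alpha_j(u_\lgo-2v_j)^2\right).
\end{align*}
Formula \eqref{Q} follows from \eqref{ein} and the identity $2v^2-u^2-(u-2v)^2=-2(u-v)^2$.
\end{proof}

\section{Curvature of the fibers}\label{gap-sec}

The negative terms which a bridge contributes to \eqref{Q} have total weight $\alpha_i+\alpha_j=1-\sigma$. We show in this section that $\sigma$ cannot be small when the bridge is large in one of its ends.

Let $i$ be an end of a bridge $\lgo$, and assume that $a:=a_i$ satisfies $\unm<a<1$. Set $Q:=-\kil_{\ggo_i}$ and $\cas:=\cas_{\pi_i\lgo}$. The operator $\cas$ preserves $\qg_i$ and is $g$-symmetric on it. So there is a $g$-orthogonal decomposition
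$$
\qg_i=\mg\oplus\ngo, \qquad \mg:=\cas\qg_i, \quad \ngo:=\Ker\cas|_{\qg_i},
$$
and $\mg\ne 0$ by \eqref{trC}. Let $c>0$ be the least eigenvalue of $\cas|_\mg$, and define the positive operator $Y$ on $\mg$ by $Q=g(Y\cdot,\cdot)$. All traces in this section are taken over $\mg$.

\begin{lemma}\label{alphaY}
$d\alpha_i=\frac{a}{16\sigma}\tr\cas Y^2$.
\end{lemma}

\begin{proof}
The $K_i$-module $\qg_i$ is equivalent to $\kg_i^\perp$, so the eigenvalues of $\cas$ on it are at most $\unm$ by \eqref{half}. As $\cas=aI$ on $\pi_i\lgo$ and $a>\unm$, we get $Q(\qg_i,\pi_i\lgo)=0$. Let $\{Z_\mu\}$ be a $Q$-orthonormal basis of $\pi_i\lgo$. It follows from \eqref{sigma} that
$$
\big|[X,X']_{\fg_\lgo}\big|^2=\tfrac{a}{4\sigma}\sum_\mu Q([X,X'],Z_\mu)^2=\tfrac{a}{4\sigma}\sum_\mu Q([Z_\mu,X],X')^2, \qquad X,X'\in\qg_i.
$$
This vanishes if $X$ or $X'$ lies in $\ngo$. On $\mg$, the map $\ad Z_\mu$ is $g$-skew-symmetric and commutes with $Y$. Summing over $X,X'$ in a $g$-orthonormal basis of $\mg$ thus gives $\frac{a}{4\sigma}\tr\cas Y^2$.
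\end{proof}

\begin{proposition}\label{gap}
If $\ricci(g)=g$, then $\sigma\geq 2ac$. If equality holds, then $\alpha_i=\frac{\beta_i}{2c}$.
\end{proposition}

\begin{remark}
This is a discriminant inequality of the kind behind the non-existence results of Wang and Ziller \cite{WZ} and B\"ohm \cite{Bo}, where the Ricci tensor is also estimated on the complement of a subalgebra.
\end{remark}

\begin{proof}
The subspace $\kg_i\oplus\ngo=\pi_i\lgo\oplus\Ker\cas$ is the normalizer of $\pi_i\lgo$ in $\ggo_i$. If $\mg'$ denotes the $g$-orthogonal complement of $\mg$ in $\pg$, then
$$
\kg\oplus\mg'=(\kg_i\oplus\ngo)\oplus\bigoplus_{j\ne i}\ggo_j
$$
is therefore a subalgebra. Take a $g$-orthonormal basis $\{X_k\}$ of $\pg$ adapted to $\mg$, $\ngo$ and the remaining summands in Lemma \ref{red}. Set $\epsilon_k:=1$ if $X_k\in\mg$ and $\epsilon_k:=0$ otherwise. The trace of \eqref{Rc} over $\mg$ is
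$$
\dim\mg=\unm\tr Y+\unc\sum_{k,l,s}(\epsilon_s-\epsilon_k-\epsilon_l)\,g([X_k,X_l]_\pg,X_s)^2.
$$
No term of the sum is positive, since $[\mg',\mg']_\pg\subset\mg'$. We keep only the terms with $X_k,X_l\in\mg$ and $X_s\in\fg_\lgo$, and obtain $\dim\mg\leq\unm\tr Y-2d\alpha_i$. By Lemma \ref{alphaY}, this reads
$$
0\geq\tr\left(I-\unm Y+\tfrac{a}{8\sigma}\cas Y^2\right)
=\tr\left(I-\unc Y\right)^2+\tfrac{1}{16}\tr\left(\tfrac{2a}{\sigma}\cas-I\right)Y^2.
$$
Suppose that $\sigma\leq 2ac$. Then both terms on the right are non-negative, so $Y=4I$, $\cas|_\mg=cI$ and $\sigma=2ac$. In this case Lemma \ref{alphaY} gives $2d\alpha_i=\dim\mg$, while \eqref{trC} gives $d\beta_i=c\dim\mg$.
\end{proof}

\section{Stability}\label{stab-sec}

We keep the notation of \S\ref{diag-sec} and assume that $\ricci(g)=g$. To each bridge with $\beta_i,\beta_j>0$ we attach the binary form
\begin{equation}\label{q}
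q_\lgo(x,y):=2\beta_ix^2+2\beta_jy^2+\unc(x+y)^2-\tfrac{1-\sigma}{2}(x-y)^2.
\end{equation}
Such a bridge is called {\it stiff} if $q_\lgo$ is not positive definite.

\subsection{The coindex}

\begin{proposition}\label{coindex}
The coindex of $g$ is at least $r-1-e'$, where $e'$ is the number of stiff bridges.
\end{proposition}

\begin{proof}
We first distribute the dimension $b_i$ among the ideals of $\kg$. By \eqref{half} and \eqref{trC}, applied to $\kg_i\subset\ggo_i$,
\begin{equation}\label{alloc}
b_i=b_i'+2t_i+2\sum_{\lgo\sim i}d\beta_i \qquad\mbox{for some}\quad b_i'\geq 0.
\end{equation}
Then \eqref{Q} becomes $\qca(h)=\sum b_i'v_i^2+\qca_0+\sum d\,\qca_\lgo$, where
\begin{align*}
\qca_0&:=2\sum_it_iv_i^2+\tr U^2-2\sum_i\tr A_i(U-v_iI)^2,\\
\qca_\lgo&:=2\beta_iv_i^2+2\beta_jv_j^2+u_\lgo^2-2\alpha_i(u_\lgo-v_i)^2-2\alpha_j(u_\lgo-v_j)^2.
\end{align*}
Let $E\subset\RR^r$ be the subspace on which $v_i=v_j$ for the ends of every stiff bridge. Thus $\dim E\geq r-e'$. We choose $U$ and the $u_\lgo$ as linear functions of $v\in E$.

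Take $U:=\sum v_iA_i$. Since $\sum A_i=I$,
$$
\qca_0=3\tr U^2+2\sum_i(t_i-\tr A_i)v_i^2.
$$
We have $0\leq A_i\leq I$ and the rank of $A_i$ is at most $t_i$, so $\tr A_i\leq t_i$. If equality holds, then $A_i$ is an orthogonal projection of rank $t_i$. The other $A_j$ then vanish on its image, so $U=v_iI$ there. Hence $\qca_0\geq 0$, and $\qca_0=0$ only if $t_iv_i=0$ for all $i$.

If $\beta_i,\beta_j>0$, take $u_\lgo:=\unm(v_i+v_j)$. Then $\qca_\lgo=q_\lgo(v_i,v_j)$ by \eqref{ein}. This is positive definite unless $\lgo$ is stiff, in which case it equals $(1+2\beta_i+2\beta_j)v_i^2$ on $E$.

Suppose now that $\beta_i=0$ at one of the ends. By \eqref{trC}, $\pi_i\lgo$ is an ideal of $\ggo_i$ which acts trivially on $\qg_i$. So $\qg_i$ lies in the complementary ideal and $\alpha_i=0$. Taking $u_\lgo:=v_j$ we get $\qca_\lgo=(1+2\beta_j)v_j^2$.

In all cases $\qca_\lgo\geq 0$ on $E$, and $\qca_\lgo=0$ only if $\beta_iv_i=\beta_jv_j=0$. Therefore $\qca(h)\geq 0$, and by \eqref{alloc} equality forces $b_iv_i=0$ for all $i$, that is, $v=0$. Thus $\qca$ is positive definite on a subspace of dimension $\dim E$, and the result follows from \eqref{split}.
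\end{proof}

\subsection{Stiff bridges}

\begin{proposition}\label{stiff}
Every stiff bridge is an exceptional ideal, and it satisfies $\sigma\leq 2a-1$, where $a=a_i=a_j=\frac{n+1}{n+p+1}$.
\end{proposition}

\begin{proof}
Label the ends so that $\delta:=\beta_j-\beta_i\geq 0$, and set $a:=a_i$. We have
$$
q_\lgo=\tfrac{1+2\beta_i+2\beta_j}{4}(x+y)^2-\delta(x+y)(x-y)+\tfrac{\beta_i+\beta_j-1+\sigma}{2}(x-y)^2.
$$
Since this form is not positive definite,
$$
1-\sigma\geq\beta_i+\beta_j-\frac{2\delta^2}{1+2\beta_i+2\beta_j}\geq 2\beta_i+\frac{\delta}{1+2\delta}.
$$
In particular $0<\sigma\leq 2a-1$, so $\unm<a<1$ and Proposition \ref{gap} applies at the end $i$. Write $c=a\gamma$, where $\gamma$ is the Casimir constant of a non-trivial irreducible $\lgo$-module. We obtain
\begin{equation}\label{chain}
2\gamma a^2\leq\sigma\leq 2a-1-\frac{\delta}{1+2\delta}.
\end{equation}
As $2a-1<a^2$, we get $\gamma<\unm$. Thus $\lgo$ is $\sug(n)$ or $\spg(n)$, $\qg_i$ contains its standard module, and $\gamma$ is the least Casimir constant of $\lgo$.

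Let $\eta:=h^\vee(\lgo)$. By \eqref{dyn}, $a=\eta/N$ with $N=\eta+p$ for an integer $p\geq 1$. Comparing the outer terms of \eqref{chain} and dividing by $a^2$ we find
\begin{equation}\label{key}
\frac{p^2}{\eta^2}+\frac{N^2}{\eta^2}\,\frac{\delta}{1+2\delta}\leq 1-2\gamma.
\end{equation}

We claim that $\delta=0$. For $\sug(n)$, the right-hand side is $1/\eta^2$ by \eqref{small}, so $\delta=0$ and equality holds in \eqref{key}. For $\spg(n)$, the right-hand side is $1/(2\eta)$. If $\delta>0$, then \eqref{dyn} gives $\delta\geq\frac{\eta}{N}-\frac{\eta}{N+1}$. Since $N+2\eta\leq 3N-2\leq N^2$, it follows that
$$
\frac{\delta}{1+2\delta}\geq\frac{\eta}{N(N+1)+2\eta}\geq\frac{\eta}{2N^2},
$$
which contradicts \eqref{key}. This proves the claim. Hence $a_j=a$, and everything said about the end $i$ also holds for the end $j$.

Next, the inequality \eqref{key} is strict. Otherwise $\sigma=2a-1=2\gamma a^2$, so equality holds in Proposition \ref{gap} at both ends. Since $2a\gamma<1$, we then get from \eqref{ein} the contradiction
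$$
1-\sigma=\alpha_i+\alpha_j=\frac{2(1-a)}{2a\gamma}>2(1-a)=1-\sigma.
$$
This rules out $\sug(n)$. So $\lgo=\spg(n)$ and $2p^2<n+1$, that is, $n\geq 2p^2$.

It remains to identify the embedding at each end. Since $N<2\eta$, the sum \eqref{dyn} has a single term. Thus $\pi_i\lgo$ is a proper subalgebra of a simple factor $\sg$ of $\ggo_i$, and $\iota_\sg h^\vee(\sg)=n+1+p$. Suppose that $\sg$ is not symplectic. Then $h^\vee(\sg)\geq 2n$. Indeed, $k\geq 2n$ if $\sg=\sug(k)$; $k\geq 2n+2$ by dimension if $\sg=\sog(k)$; and for $\ggo_2,\fg_4,\eg_6,\eg_7,\eg_8$ the dual Coxeter number is at least twice the rank. So $p\geq n-1$, which forces $n=2$, $p=1$ and $h^\vee(\sg)=4$. Hence $\sg$ is $\sug(4)$ or $\ggo_2$. But $\sg$ contains $\spg(2)\oplus\HH^2$, of dimension $18$, a contradiction.

Therefore $\sg=\spg(k)$ with $k>n$ and $\iota_\sg(k+1)=n+1+p<2(n+1)$. So $\iota_\sg=1$ and $k=n+p$, and an embedding $\spg(n)\subset\spg(k)$ of index one is conjugate to the standard one.
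\end{proof}

\subsection{The first eigenvalue}\label{eig-sec}
A stiff bridge may remove an unstable invariant direction, but it always creates a conformal one. First eigenvalues have been used in this way for symmetric spaces in \cite{CH} and for standard metrics in \cite{LT}.

\begin{proposition}\label{eig}
If there is a stiff bridge, then $\lambda_1<2$.
\end{proposition}

\begin{proof}
Let $V$ be a non-trivial irreducible unitary representation of $G$ and $w\in V$ a $K$-fixed unit vector. The coordinates of the map $M\to V$, $xK\mapsto xw$, have mean zero. Adding up their Rayleigh inequalities gives
\begin{equation}\label{ray}
\lambda_1\leq\sum_k|X_kw|^2,
\end{equation}
where $\{X_k\}$ is any $g$-orthonormal basis of $\pg$.

Let $\lgo=\spg(n)$ be a stiff bridge. With the notation of Proposition \ref{stiff}, set $m:=n+p$ and $\beta:=1-a=\frac{p}{m+1}$. Let $V_i$ and $V_j$ be the standard modules $\CC^{2m}$ of the two factors $\spg(m)$, and let $W_i\subset V_i$, $W_j\subset V_j$ be the subspaces $\CC^{2n}$ on which $\lgo$ acts irreducibly. We take $V:=V_i\otimes V_j$, and we let $w\in W_i\otimes W_j$ be the $\lgo$-invariant unit vector given by the symplectic form. The centralizer of $\pi_i\lgo\oplus\pi_j\lgo$ in $\ggo$ annihilates $W_i\otimes W_j$. Hence $w$ is fixed by $K$, and only $\fg_\lgo$ and the subspaces $\mg$ of the two ends contribute to \eqref{ray}.

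By \eqref{sigma}, the contribution of $\fg_\lgo$ is $4\sigma\gamma<2\sigma$, where $\gamma=\frac{2n+1}{4(n+1)}$.

At the end $i$, the space $\mg$ has dimension $4np$ and consists of the elements of $\spg(m)$ which interchange $W_i$ and $W_i^\perp$. In terms of Hilbert--Schmidt norms we have $Q(X,X)=(2m+2)\|X\|^2$, and so
$$
|Xw|^2=\tfrac{1}{2n}\|X|_{W_i}\|^2=\tfrac{1}{4n}\|X\|^2=\tfrac{1}{8n(m+1)}Q(X,X), \qquad X\in\mg.
$$
The contribution of $\mg$ is therefore $\unm\beta y$, where $y:=\tr Y/\dim\mg$. The operator $\cas|_\mg$ is scalar, with trace $d\beta$. Lemma \ref{alphaY} and the Cauchy--Schwarz inequality thus give $\alpha_i\geq\frac{a\beta}{16\sigma}y^2$. Using $\sigma\leq 2a-1<a$, we get
$$
\unm\beta y\leq 2\sqrt{\alpha_i\beta\sigma/a}\leq\alpha_i+\beta.
$$
The same holds at the end $j$. Since $\alpha_i+\alpha_j=1-\sigma$ and $2\beta\leq 1-\sigma$, we conclude that $\lambda_1<2\sigma+(1-\sigma)+2\beta\leq 2$.
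\end{proof}

\subsection{Proofs of the instability theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (iii) follows from Propositions \ref{coindex} and \ref{stiff}.

For the other two parts we pass to the decomposition $G=G_1\times\widehat{G}_1$. It is essential because $G_1\subset\widehat{G}_2$. The normal spaces of the $\widehat{G}_1$-orbits are tangent to the $G_1$-orbits, so they are orthogonal to the normal spaces of the latter. Thus $g$ is still diagonal, and now \eqref{two} holds. If there is no stiff bridge, then $g$ is $G$-unstable by Proposition \ref{coindex}. Together with Proposition \ref{stiff}, this proves (ii). If there is a stiff bridge, then $\lambda_1<2$ by Proposition \ref{eig}.

Finally, $M$ is not a sphere: whenever a product of two compact connected Lie groups is transitive on a sphere, so is one of the factors \cite{MS}. Part (i) now follows from Theorem \ref{nu}.
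\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If a simple ideal of $\kg$ projects non-trivially on $k$ simple factors of $\ggo$, then its adjoint representation occurs at least $k-1$ times in $\ggo/\kg$. So $k\leq 2$.

Call a simple factor $\sg$ of $\ggo$ {\it full} if $\kg$ projects onto it. In that case exactly one simple ideal $\lgo$ of $\kg$ projects non-trivially on $\sg$. By almost-effectiveness $\lgo\ne\sg$, so $\lgo$ projects non-trivially on exactly one other simple factor $\sg'$, the {\it partner} of $\sg$, and $\sg\subset\kg+\sg'$. If $\sg'$ is also full, then its partner is $\sg$.

We group the simple factors into blocks $\ggo_i$. A block is either a non-full factor together with all the full factors whose partner it is, or a pair of full partners. Then $\kg_i\ne\ggo_i$ for all $i$. Hence the decomposition is essential, and a transitive connected normal subgroup must contain a simple factor from each block. Conversely, the non-full factors together with one member of each pair generate a transitive subgroup. The number of blocks is therefore $r$.

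The normal space of the $\widehat{G}_i$-orbit and the image of $\kg_i^\perp\subset\ggo_i$ are two submodules of $\ggo/\kg$ equivalent to $\ggo_i/\kg_i$. They coincide because $\ggo/\kg$ is multiplicity-free. So $g$ is diagonal, and part (i) follows from Theorem \ref{thm1}, (i).

By Theorem \ref{thm1}, (iii), the coindex is at least $r-1-e$ (this is trivial for $r=1$). An exceptional ideal involves two non-full factors, and its rank is more than half the rank of each. So no factor is involved in two of them, and $e\leq r/2$. This proves both bounds.

The first bound is attained by a product of $r$ copies of $S^2$. For the second, take the product of $\lfloor r/2\rfloor$ copies of a space in Theorem \ref{thm3}, with an extra factor $S^2$ if $r$ is odd. Its form $\qca$ is the direct sum of those of the factors, so it has exactly $\lceil r/2\rceil$ positive eigenvalues, and \eqref{split} applies.
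\end{proof}

\section{$G$-stable Einstein metrics}\label{ex-sec}

Let $M$ be the space in Theorem \ref{thm3}, with $n\geq p$. It has a single bridge $\lgo=\spg(n)$, and $\fg_0=0$. Both spaces $G_i/K_i$ are the quaternionic Grassmannian $\Spe(n+p)/\Spe(n)\times\Spe(p)$. The summands of $\pg=\qg_1\oplus\qg_2\oplus\fg_\lgo$ are irreducible. They are pairwise inequivalent, since the $i$-th copy of $\Spe(p)$ acts non-trivially only on $\qg_i$. Hence every invariant metric is diagonal, and \eqref{h} gives all of $\sym(\pg)^K$. At both ends $\mg=\qg_i$ and $\cas|_\mg=cI$, and
$$
b:=b_i=4np, \quad d=n(2n+1), \quad a=\frac{n+1}{n+p+1}, \quad c=\frac{2n+1}{4(n+p+1)}.
$$

\begin{proposition}\label{ex}
The space $M$ admits a $G$-stable Einstein metric if
\begin{equation}\label{cond}
\frac{(n+1)(2n+1)}{2(n+p+1)^2}+\frac{4p}{2n+1}<1.
\end{equation}
\end{proposition}

\begin{remark}
For $p=1$, condition \eqref{cond} holds exactly when $n\geq 9$. The metrics obtained are strict local maxima of $\scalar$ among invariant metrics of fixed volume. Their bridge is stiff by Proposition \ref{coindex}, so they satisfy $\lambda_1<2$.
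\end{remark}

\begin{proof}
For $t>0$, consider the metric determined by
$$
Y=2(1+t)I \quad\mbox{at both ends}, \qquad \sigma=\frac{ac(1+t)^2}{2t}.
$$
Lemma \ref{alphaY} gives $2d\alpha_i=bt$. Since $G_i/K_i$ is a symmetric space, $S_i=\unm\tr Y=b(1+t)$, so the last equation in \eqref{ein} holds. By Lemma \ref{hess}, the metric satisfies $\ricci(g)=g$ if and only if
$$
\Psi(t):=\frac{ac(1+t)^2}{2t}+\frac{4p}{2n+1}\,t=1.
$$
Condition \eqref{cond} says that $\Psi(1)<1$, so there is a solution with $t>1$. For this metric, formula \eqref{Q} on the plane $u_\lgo=0$ reads
$$
\qca(h)=b(1-t)(v_1^2+v_2^2),
$$
which is negative definite. This plane is complementary to $\RR I$, so $\scalar''_g$ is negative definite by \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In terms of $x:=2n+1$ and $y:=2p$, condition \eqref{cond} is $x^2(x+1)<(x-2y)(x+y+1)^2$, that is,
$$
x\,(x-3y^2-2y+1)>2y(y+1)^2.
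$$
If $n\geq 9p^2$, then $x\geq\frac92y^2+1>(y+1)^2$. Since $y\geq 2$, we also have
$$
x-3y^2-2y+1\geq 2y+\unm(3y-2)(y-2)\geq 2y.
$$
Thus \eqref{cond} holds and Proposition \ref{ex} applies.
\end{proof}

\end{document}
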